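\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\rr}{\langle r^{2}\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cmq}{\,\text{cm}^{2}}

\title{Neutrino charge radii from electroweak sum rules\\ and laboratory experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sum rules are derived which express the nonstandard part of the $3\times3$ matrix of neutrino charge radii through the $W$ mass and measured lepton couplings. They hold at leading order for new physics well above the weak scale, with arbitrary flavor structure, if the radius is the only nonstandard low-energy neutrino interaction, as the direct searches assume. Published collider and rare-decay data then give $\rr_{ee}=(-0.81\pm0.08)\times10^{-32}\cmq$ and $|\rr_{e\mu}|<3.4\times10^{-34}\cmq$. All six independent elements are constrained more tightly than by the direct searches, by factors from 2 to about 200.
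\end{abstract}

\section{Introduction}
\label{sec:intro}

The charge distribution which weak interactions give to a neutral neutrino was studied by Bernstein and Lee in 1963 \cite{BL}. Its definition in a gauge theory was debated for decades \cite{BPV,FS}. The resulting Standard Model (SM) charge radii are now a routine part of the radiative corrections to neutrino scattering.

In their 2015 review, Giunti, Kouzakov, Li, Lokhov, Studenikin and Zhou \cite{review15} singled out the charge radius as the electromagnetic property closest to detection. The laboratory limits which they collected lie roughly between $10^{-32}$ and $10^{-31}\cmq$. Coherent neutrino-nucleus scattering has since provided limits of order $10^{-31}\cmq$ on the transition radii \cite{Cadeddu,Khan}, and the diagonal radii have been fitted globally \cite{global} (see also \cite{review24}). The analyses of 2026 \cite{Ge26,CONUS,DeRomeri} have not changed these orders of magnitude. The interval allowed for $\nu_e$ is still several times wider than the size of the SM radius.

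These analyses do not use the fact that neutrinos and charged leptons belong to the same weak doublets. Electroweak gauge invariance is known to restrict nonstandard neutrino interactions \cite{BR,Gavela,Coloma}, the neutrino couplings to the $Z$ \cite{Masso} and the natural size of neutrino magnetic moments \cite{Bell}. It also implies linear relations among low-energy couplings \cite{JMS,Karmakar}. For the charge radius, the closest earlier work known to us is Ref.~\cite{Novales}. It found that the loop contribution of one operator, an anomalous $WW\gamma$ coupling, is at most about $10^{-34}\cmq$. A bound on one contribution, however, does not bound the radius itself.

Here we allow all dimension-six operators at once, with any flavor structure and any cancellation among them. We show that a nonstandard charge radius is then equal to a fixed combination of quantities which are measured without neutrino scattering. The formalism and the fits used as input are those of Refs.~\cite{EFS,FM,BFG}. To our knowledge, the sum rules (\ref{A}) and (\ref{B}) and the limits in Tab.~\ref{tab} are new.

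Section~\ref{sec:couplings} defines the couplings and states the assumptions. The sum rules are derived in Section~\ref{sec:rules} and turned into limits in Section~\ref{sec:limits}. Section~\ref{sec:future} concerns future measurements, and Section~\ref{sec:summary} contains the conclusions.

\section{Neutrino electromagnetic and weak couplings}
\label{sec:couplings}

We write $s=\sin\theta_W$, $c=\cos\theta_W$ and $c_2=c^2-s^2$, so that $c_2+2s^2=1$. The inputs $G_F$, $\alpha_{\text{em}}(m_Z)$ and $m_Z$ give $v=246.22$~GeV, $g=0.6485$ and $s^2=0.2336$ \cite{BFG}. The indices $\alpha,\beta$ denote lepton flavors and $i,j$ the generations of a target fermion.

{\bf Neutrino charge radius.} At small $q^2$, the helicity-conserving photon vertex of neutral, ultrarelativistic, left-handed neutrinos is
\begin{equation}
\Lambda^{\alpha\beta}_\mu(q)=\frac{e}{6}\,\rr_{\alpha\beta}\left(q^2\gamma_\mu-q_\mu\slashed q\right).
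\label{vertex}
\end{equation}
The Hermitian matrix $\rr$ is the effective radius probed in scattering, namely the charge radius minus six times the anapole moment \cite{review24}. Our results therefore apply to both Dirac and Majorana neutrinos. In the SM the matrix is diagonal, with\footnote{This is the convention of the experimental limits in Refs.~\cite{review15,global}. The original value for $\nu_e$, $+4\times10^{-33}\cmq$ \cite{BPV}, differs from it by a conventional factor $-2$.}
\begin{equation}
\rr^{\text{SM}}_{\alpha\alpha}
=-\frac{G_F}{2\sqrt2\pi^2}\left[3-2\ln\frac{m_\alpha^2}{m_W^2}\right]
=(-0.83,\,-0.48,\,-0.30)\times10^{-32}\cmq
\label{SM}
\end{equation}
for $\alpha=e,\mu,\tau$. We describe the nonstandard part by the dimensionless matrix
\begin{equation}
\kappa=\frac{e^2v^2}{12}\left(\rr-\rr^{\text{SM}}\right),
\qquad
\rr=\rr^{\text{SM}}+\kappa\times7.85\times10^{-31}\cmq .
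\label{kappa}
\end{equation}
The factor $q^2$ in Eq.~(\ref{vertex}) cancels the photon propagator. What remains is the interaction $(2/v^2)\,Q_f(\bar\nu\kappa\gamma^\mu\nu)(\bar f\gamma_\mu f)$ with every fermion of charge $Q_f$, which is the familiar shift $s^2\to s^2+\kappa$. Since $eF_{\mu\nu}$ is not renormalized in QED, the nonstandard radius does not run below the weak scale. Equation~(\ref{kappa}) defines $\kappa$ at that scale.

{\bf Heavy new physics.} Our first assumption is that the new physics is heavy and is described by gauge-invariant operators of dimension six. We treat them at tree level and to first order in the amplitudes. The SM loop corrections are contained in the reference values from which deviations are measured. The gauge couplings can then be brought to the form \cite{EFS,BFG}
\begin{align}
\mathcal L={}&eA_\mu\sum_fQ_f\bar f\gamma^\mu f
+\frac gc Z_\mu\sum_f\bar f\gamma^\mu(g_f+\delta g^f)f
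\nonumber\\
&+\frac g{\sqrt2}\left\{W^+_\mu\left[\bar\nu\gamma^\mu(\one+\delta g^W)\ell_L
+\bar u_L\gamma^\mu(V+\delta g^{Wq})d_L\right]+\text{h.c.}\right\},
\label{gauge}
\end{align}
with $m_Z=gv/2c$ and $m_W=(1+\delta m)\,gv/2$. Here $f$ runs over the chiral fermions, $g_f=T_3^f-s^2Q_f$, $V$ is the CKM matrix, and the $\delta g^f$ are Hermitian flavor matrices. For the charged leptons we call them $\delta g^L$ and $\delta g^R$. Gauge invariance requires (Eq.~(2.5) of Ref.~\cite{BFG})
\begin{equation}
\delta g^\nu=\delta g^W+\delta g^L,
\qquad
\delta g^{Wq}=\delta g^{u_L}V-V\delta g^{d_L}.
\label{su2}
\end{equation}

Let $L=(\nu,\ell_L)$ and $q=(u_L,Vd_L)$. The complete set of four-fermion operators containing a left-handed lepton current is \cite{Warsaw}
\begin{align}
v^2\mathcal L_4={}&(\bar L_\alpha\gamma^\mu L_\beta)
\Big[\tfrac12C^{LL}_{\alpha\beta ij}\bar L_i\gamma_\mu L_j
+C^{(1)}_{\alpha\beta ij}\bar q_i\gamma_\mu q_j
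+\!\!\sum_{f=\ell_R,u_R,d_R}\!\!C^f_{\alpha\beta ij}\bar f_i\gamma_\mu f_j\Big]
\nonumber\\
&+C^{(3)}_{\alpha\beta ij}(\bar L_\alpha\gamma^\mu\tau^aL_\beta)(\bar q_i\gamma_\mu\tau^aq_j),
\label{contact}
\end{align}
where $C^{LL}_{\alpha\beta ij}=C^{LL}_{ij\alpha\beta}$. All other dimension-six interactions may be present as well, including dipole, scalar, tensor and right-handed ones. They do not contribute to the coefficients defined next.

{\bf Low-energy interactions.} We parameterize the relevant nonstandard amplitudes at zero momentum transfer by
\begin{align}
-\frac{v^2}{2}\,\delta\mathcal L={}&
\sum_{f\neq\nu}\varepsilon^f_{\alpha\beta ij}(\bar\nu_\alpha\gamma^\mu\nu_\beta)(\bar f_i\gamma_\mu f_j)
+\eta_{\alpha\beta ij}(\bar\ell_{L\alpha}\gamma^\mu\ell_{L\beta})(\bar\ell_{Ri}\gamma_\mu\ell_{Rj})
\nonumber\\
&+\left[\varepsilon^{\text{CC}}_{\alpha\beta ij}(\bar\ell_{L\alpha}\gamma^\mu\nu_\beta)(\bar u_{Li}\gamma_\mu d_{Lj})+\text{h.c.}\right].
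\label{low}
\end{align}
We use the notation $(A\otimes B)_{\alpha\beta ij}=A_{\alpha\beta}B_{ij}$, and $V$ always acts on the indices $i,j$.

Our second assumption is the one under which the direct limits are obtained: the charge radius is the only nonstandard neutrino interaction in Eq.~(\ref{low}). Explicitly,
\begin{equation}
\varepsilon^f=-Q_f\,\kappa\otimes\one,
\qquad
\varepsilon^{\text{CC}}=0 .
\label{R}
\end{equation}
Nothing is assumed about the interactions of charged fermions among themselves, or about the on-shell $W$ and $Z$ couplings. Equation~(\ref{R}) is relaxed at the end of Section~\ref{sec:rules}.

\section{Basic relations for the neutrino charge radii}
\label{sec:rules}

{\bf Three identities.} In terms of the currents in Eq.~(\ref{gauge}), $Z$ and $W$ exchange gives $-(2/v^2)[J_Z^2+(1-2\delta m)J_W^\dagger J_W]$. Expanding to first order and adding Eq.~(\ref{contact}), we obtain the tree-level matching conditions (compare Refs.~\cite{JMS,FM})
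\begin{align}
\varepsilon^f&=2g_f\,\delta g^\nu\otimes\one+\one\otimes\delta g^f-\tfrac12C^f
\qquad(f\neq\ell_L),
\label{m1}\\
\varepsilon^{\ell_L}&=-c_2\,\delta g^\nu\otimes\one+\one\otimes\delta g^L+\Sigma,
\label{m2}\\
\varepsilon^{\text{CC}}&=(\delta g^W-2\delta m\,\one)\otimes V+\one\otimes\delta g^{Wq}-C^{(3)}V,
\label{m3}\\
\eta&=2s^2\,\delta g^L\otimes\one-c_2\,\one\otimes\delta g^R-\tfrac12C^{\ell_R}.
\label{m4}
\end{align}
Here $C^{u_L}=C^{(1)}+C^{(3)}$ and $C^{d_L}=V^\dagger(C^{(1)}-C^{(3)})V$. The tensor $\Sigma$ contains the Fierz-transformed $W$ exchange and the four-doublet operator:
\begin{equation}
\Sigma_{\alpha\beta ij}=\delta g^W_{\alpha j}\,\delta_{i\beta}+\delta_{\alpha j}\,\delta g^W_{i\beta}
-2\delta m\,\delta_{\alpha j}\delta_{i\beta}-\tfrac12C^{LL}_{\alpha\beta ij}
=\Sigma_{ij\alpha\beta}.
\label{Sigma}
\end{equation}

We now eliminate the contact coefficients and the quark couplings. Define
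\begin{equation}
K=-c_2\,\delta g^W-2c^2\,\delta g^L-2\,\delta m\,\one .
\end{equation}
Since $g_{u_L}-g_{d_L}=c^2$, Eqs.~(\ref{m1}) and (\ref{su2}) give
\[
\varepsilon^{u_L}V-V\varepsilon^{d_L}=2c^2\,\delta g^\nu\otimes V+\one\otimes\delta g^{Wq}-C^{(3)}V .
\]
Subtracting Eq.~(\ref{m3}) and using $\delta g^\nu=\delta g^W+\delta g^L$, we find
\begin{equation}
\varepsilon^{u_L}V-V\varepsilon^{d_L}-\varepsilon^{\text{CC}}=-K\otimes V .
\label{I}
\end{equation}
Next we antisymmetrize Eq.~(\ref{m2}) in the two pairs of indices, which removes $\Sigma$. Because $-c_2\delta g^\nu-\delta g^L=K+2\delta m\,\one$, the result is
\begin{equation}
\varepsilon^{\ell_L}_{\alpha\beta ij}-\varepsilon^{\ell_L}_{ij\alpha\beta}
=(K\otimes\one-\one\otimes K)_{\alpha\beta ij}.
\label{II}
\end{equation}
Finally, subtracting Eq.~(\ref{m4}) from Eq.~(\ref{m1}) with $f=\ell_R$ gives
\begin{equation}
\varepsilon^{\ell_R}=\eta+2s^2\,\delta g^W\otimes\one+2c^2\,\one\otimes\delta g^R .
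\label{III}
\end{equation}
These three identities hold for arbitrary dimension-six coefficients.

{\bf Sum rules.} With Eq.~(\ref{R}), the left-hand side of Eq.~(\ref{I}) is $-(Q_u-Q_d)\,\kappa\otimes V=-\kappa\otimes V$. Hence $\kappa=K$, which is the first sum rule:
\begin{equation}
\kappa_{\alpha\beta}=-c_2\,\delta g^W_{\alpha\beta}-2c^2\,\delta g^L_{\alpha\beta}-2\,\delta m\,\delta_{\alpha\beta}.
\label{A}
\end{equation}
The whole matrix of nonstandard radii is thus fixed by on-shell properties of the $W$ and $Z$.

With Eq.~(\ref{R}), the $\alpha\beta ii$ component of Eq.~(\ref{III}) is a second expression for $\kappa_{\alpha\beta}$. We multiply it by $c_2$ and add $2s^2$ times Eq.~(\ref{A}). The matrix $\delta g^W$ cancels, leaving the second sum rule:
\begin{equation}
\kappa_{\alpha\beta}=c_2\,\eta_{\alpha\beta ii}-4s^2c^2\,\delta g^L_{\alpha\beta}
+\left(2c^2c_2\,\delta g^R_{ii}-4s^2\,\delta m\right)\delta_{\alpha\beta}.
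\label{B}
\end{equation}
It holds for each $i=e,\mu,\tau$ separately, and its right-hand side contains no neutrino coupling. For $\alpha=\beta=i=e$, Eq.~(\ref{m4}) turns it into
\begin{equation}
\kappa_{ee}=c_2\left(\delta g^R_{ee}-\tfrac12C^{\ell_R}_{eeee}\right)-2s^2\left(\delta g^L_{ee}+2\,\delta m\right).
\label{Bee}
\end{equation}

As a check, consider the oblique parameter $S$ \cite{PT}, which shifts the effective weak mixing angle of all fermions by a common amount $\Delta$. It gives $\delta g^L=\delta g^R=-\delta g^W=\Delta\,\one$, $\delta m=-\Delta$ and no contact terms. Both Eq.~(\ref{A}) and Eq.~(\ref{Bee}) return $\Delta$, as they should.

{\bf Operators which generate a charge radius.} Our two assumptions are compatible for any $\kappa$. To see this, take Hermitian matrices $w$ and $b$ and the gauge-invariant interaction
\begin{equation}
\delta\mathcal L=\frac{g}{2m_W^2}(\bar L\,w\,\gamma^\mu\tau^aL)(D^\nu W_{\mu\nu})^a
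-\frac{g'}{2m_W^2}(\bar L\,b\,\gamma^\mu L)\,\partial^\nu B_{\mu\nu},
\label{ops}
\end{equation}
where $g'=gs/c$. It multiplies the couplings of the doublets to $W^a$ and $B$ by $\one+wq^2/m_W^2$ and $\one+bq^2/m_W^2$, respectively. The photon and $Z$ vertices of a left-handed lepton become
\begin{equation}
e\left[Q_f+\frac{q^2}{m_W^2}\Big(T_3^fw-\frac b2\Big)\right],
\qquad
\frac gc\left[g_f+\frac{q^2}{m_W^2}\Big(c^2T_3^fw+\frac{s^2b}{2}\Big)\right].
\end{equation}
For $q^2\to0$ only the correction to photon exchange survives. Thus Eq.~(\ref{R}) holds, and $\delta m$ and $\delta g^R$ vanish. Reading $\kappa$ and $\eta$ from the photon vertex, and the weak couplings at the boson poles, we find
\begin{equation}
\kappa=s^2(w-b),\qquad
\eta=-s^2(w+b)\otimes\one,\qquad
\delta g^W=w,\qquad
\delta g^L=\frac{s^2b}{2c^2}-\frac w2 .
\label{example}
\end{equation}
These values satisfy Eqs.~(\ref{A}) and (\ref{B}). This is an independent check, since the matching conditions were not used.

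The example also shows that $\eta_{\alpha\beta ii}$ and $\delta g^L_{\alpha\beta}$ can be chosen independently. For $b=-w$ the radius is nonzero while all low-energy flavor-violating amplitudes of the charged leptons vanish at this order. (That derivative $Z$ couplings can escape low-energy limits was pointed out in Ref.~\cite{DLV}.) Rare muon and tau decays alone therefore do not bound the transition radii, and $Z$ decays are needed.

{\bf Additional nonstandard interactions.} For the transition radii, Eq.~(\ref{R}) can be weakened considerably. Let the low-energy $Z$ and $W$ vertices of the neutrinos receive arbitrary Hermitian corrections, and assume nothing about quarks. For some matrix $\rho$ we then have
\begin{equation}
\varepsilon^{\ell_L}=(\kappa-\tfrac12c_2\,\rho)\otimes\one+\Sigma',
\qquad
\varepsilon^{\ell_R}=(\kappa+s^2\rho)\otimes\one ,
\label{V}
\end{equation}
where the $W$-exchange term $\Sigma'$ has the symmetry of Eq.~(\ref{Sigma}). Equation~(\ref{II}) becomes $Y\otimes\one=\one\otimes Y$ with $Y=\kappa-\tfrac12c_2\rho-K$, so $Y$ is a multiple of $\one$. For $\alpha\neq\beta$, this and Eq.~(\ref{III}) give
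\[
(\kappa-\tfrac12c_2\,\rho)_{\alpha\beta}=K_{\alpha\beta},
\qquad
(\kappa+s^2\rho)_{\alpha\beta}=\eta_{\alpha\beta ii}+2s^2\,\delta g^W_{\alpha\beta}.
\]
Adding these equations with weights $2s^2$ and $c_2$ removes both $\rho$ and $\delta g^W$. The off-diagonal part of Eq.~(\ref{B}) is therefore unchanged.

For the diagonal radii, Eq.~(\ref{I}) controls the effect of other interactions. If Eq.~(\ref{R}) holds only up to remainders $R^f$ and $R^{\text{CC}}$, then
\begin{equation}
(\kappa-K)\otimes V=R^{u_L}V-VR^{d_L}-R^{\text{CC}} .
\label{stab}
\end{equation}
A violation of Eq.~(\ref{A}) thus requires a further nonstandard interaction of comparable size.

\section{Experimental limits on the neutrino charge radii}
\label{sec:limits}

{\bf Diagonal charge radii.} Ref.~\cite{BFG} fitted the $Z$- and $W$-pole data with $\delta m$ and 19 lepton and quark vertex corrections free simultaneously. The results which we need are, in units of $10^{-3}$ and with $1\sigma$ errors,
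\begin{equation}
\begin{array}{c|ccc}
\alpha & e & \mu & \tau\\ \hline
\delta g^W_{\alpha\alpha} & -1.3\pm3.2 & -2.8\pm2.6 & 1.5\pm4.0\\
\delta g^L_{\alpha\alpha} & -0.19\pm0.28 & 0.1\pm1.2 & -0.09\pm0.59
\end{array}
\qquad
\begin{array}{l}
\delta g^R_{ee}=-0.43\pm0.27,\\
\delta m=0.29\pm0.16 .
\end{array}
\label{inputs}
\end{equation}
The coefficient $C^{\ell_R}_{eeee}$ is measured in Bhabha scattering at LEP-2. The flavor-general fit of Ref.~\cite{FM}, where it is called $[c_{\ell e}]_{1111}$, gives
\begin{equation}
C^{\ell_R}_{eeee}=(-2.3\pm2.2)\times10^{-3}
\label{bhabha}
\end{equation}
after marginalization over the other coefficients.

These inputs are correlated. We add their errors linearly, because $\sigma(\sum_ka_kx_k)\le\sum_k|a_k|\,\sigma(x_k)$ for any correlation matrix. The errors below are therefore upper bounds.

With $c_2=0.533$, $2c^2=1.533$ and $2s^2=0.467$, Eq.~(\ref{Bee}) for $\nu_e$ and Eq.~(\ref{A}) for $\nu_\mu$ and $\nu_\tau$ give
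\begin{equation}
10^3\kappa_{ee}=0.20\pm1.01,\qquad
10^3\kappa_{\mu\mu}=0.76\pm3.54,\qquad
10^3\kappa_{\tau\tau}=-1.24\pm3.36 .
\end{equation}
The pole data alone give the consistent value $10^3\kappa_{ee}=0.4\pm2.5$ through Eq.~(\ref{A}). From Eqs.~(\ref{SM}) and (\ref{kappa}) we obtain
\begin{align}
\rr_{ee}&=(-0.81\pm0.08)\times10^{-32}\cmq,\nonumber\\
\rr_{\mu\mu}&=(-0.42\pm0.28)\times10^{-32}\cmq,\label{diag}\\
\rr_{\tau\tau}&=(-0.40\pm0.26)\times10^{-32}\cmq.\nonumber
\end{align}
The first interval excludes zero. This is an inference which uses the SM loop calculation, and it should not be read as an observation of the radius.

For $\nu_e$ there is also a bound which does not need Eq.~(\ref{R}). Equations~(\ref{m1}), (\ref{inputs}) and (\ref{bhabha}) give $\varepsilon^{\ell_R}_{eeee}=(0.0\pm3.0)\times10^{-3}$. Suppose that the radius is defined by scattering on right-handed electrons, the process used in Ref.~\cite{BPV}, so that $\kappa_{ee}\equiv\varepsilon^{\ell_R}_{eeee}$. Then $\rr_{ee}=(-0.83\pm0.24)\times10^{-32}\cmq$ for completely arbitrary dimension-six operators.

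{\bf Transition charge radii.} For $\alpha\neq\beta$, Eq.~(\ref{B}) with $i=\alpha$ implies
\begin{equation}
|\kappa_{\alpha\beta}|\le0.716\,|\delta g^L_{\alpha\beta}|+0.533\,|\eta_{\alpha\beta\alpha\alpha}| .
\label{triangle}
\end{equation}
The operators (\ref{ops}) can saturate this inequality, so its coefficients cannot be reduced.

The first term is bounded by $Z$ decays. Right-handed and dipole couplings do not interfere with $\delta g^L$ when the lepton masses are neglected. Summing over the two charge assignments, we have
\begin{equation}
B(Z\to\ell_\alpha^\pm\ell_\beta^\mp)\ge\frac{\sqrt2\,G_Fm_Z^3}{3\pi\Gamma_Z}\,|\delta g^L_{\alpha\beta}|^2=0.53\,|\delta g^L_{\alpha\beta}|^2 .
\end{equation}
The 95\% CL limits are $1.9\times10^{-7}$ for $e\mu$ \cite{CMS}, and $5.0\times10^{-6}$ and $6.5\times10^{-6}$ for $e\tau$ and $\mu\tau$ \cite{ATLAS}. They give
\begin{equation}
|\delta g^L_{e\mu}|<6.0\times10^{-4},\qquad
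|\delta g^L_{e\tau}|<3.1\times10^{-3},\qquad
|\delta g^L_{\mu\tau}|<3.5\times10^{-3}.
\end{equation}

The second term is bounded by $\ell_\beta\to3\ell_\alpha$. In this decay $\eta\equiv\eta_{\alpha\beta\alpha\alpha}$ can interfere with a photon dipole $D$, which also interferes with the purely left-handed coefficient $\eta'$. Up to powers of $m_\alpha/m_\beta$, the general rate \cite{KO} can be written by completing squares as
\begin{equation}
\frac{B(\ell_\beta\to3\ell_\alpha)}{B(\ell_\beta\to e\nu\bar\nu)}
=|\eta+4D|^2+2|\eta'+4D|^2+N|D|^2+\dots
\ \ge\ \frac{N}{N+16}\,|\eta|^2 .
\end{equation}
Here $N=64\ln(m_\beta/m_\alpha)-136>0$, the omitted terms are non-negative, and the last step is a minimization over $D$.

For $\mu\to3e$, $\tau\to3e$ and $\tau\to3\mu$, the factor $N/(N+16)$ is $0.93$, $0.96$ and $0.74$. The corresponding 90\% CL limits are $1.0\times10^{-12}$ \cite{SINDRUM}, $2.7\times10^{-8}$ and $2.1\times10^{-8}$ \cite{Belle}. With $B(\tau\to e\nu\bar\nu)=0.178$, they give $|\eta|<1.1\times10^{-6}$ for the muon decay and $|\eta|<4.0\times10^{-4}$ for both tau decays.

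We enlarge these three bounds by 50\%, as an allowance for the passage to 95\% CL and for lepton-mass, QED and acceptance effects. Even then they supply at most 13\% of the right-hand side of Eq.~(\ref{triangle}). Two 95\% CL bounds hold together with at least 90\% confidence, so that at 90\% CL
\begin{equation}
|\rr_{e\mu}|<3.4\times10^{-34}\cmq,\quad
|\rr_{e\tau}|<2.0\times10^{-33}\cmq,\quad
|\rr_{\mu\tau}|<2.2\times10^{-33}\cmq .
\label{trans}
\end{equation}
These limits need only the weaker assumption (\ref{V}).

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llcccc}
Quantity & Direct method & Direct limit & Reference & This work & Gain\\
\hline
$\rr_{ee}$ & Global scattering fit & $[-1.7,\,6.1]$ & \cite{global} & $[-0.95,\,-0.68]$ & 30\\
$\rr_{\mu\mu}$ & Global scattering fit & $[-1.1,\,0.72]$ & \cite{global} & $[-0.88,\,0.04]$ & 2\\
$\rr_{\tau\tau}$ & $e^+e^-\to\nu\bar\nu\gamma$ & $[-5.6,\,6.2]$ & \cite{HNR} & $[-0.83,\,0.04]$ & 14\\
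\hline
$|\rr_{e\mu}|$ & COHERENT & $<8$ & \cite{Khan} & $<0.034$ & 235\\
$|\rr_{e\tau}|$ & COHERENT & $<18$ & \cite{Khan} & $<0.20$ & 90\\
$|\rr_{\mu\tau}|$ & COHERENT & $<12$ & \cite{Khan} & $<0.22$ & 55\\
\hline
\end{tabular}
\caption{\label{tab} Limits at 90\% CL on the neutrino charge radii, in units of $10^{-32}\cmq$. The gain is the ratio of the widths of the intervals. The limits of this work assume heavy new physics.}
\end{table}

{\bf Comparison with the direct limits.} Table~\ref{tab} compares Eqs.~(\ref{diag}) and (\ref{trans}) with the direct limits. For the transition radii we list the tightest published values known to us. For $\nu_e$, the 2026 CONUS interval around the SM value, $[-1.6,\,5.5]\times10^{-32}\cmq$ \cite{CONUS}, is about as wide as the one listed.

The gain is smallest for $\nu_\mu$. The older interval $[-0.52,\,0.68]\times10^{-32}\cmq$ of Ref.~\cite{HNR}, quoted in Ref.~\cite{review15}, is narrower than that of the recent global fit. Relative to it the gain is only 1.3.

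{\bf Range of validity.} Our limits require the new particles to be well above the LEP-2 energies. The direct $\nu_\tau$ limit makes a similar assumption, since it treats the radius as constant up to those energies. Our limits do not apply to a light mediator, such as a vector boson which mixes with the photon. They also fail if the radius is dominated by operators of dimension eight, such as $(\bar L\tilde H)\gamma^\mu(\tilde H^\dagger L)\,\partial^\nu B_{\mu\nu}$, where $\tilde H$ is the conjugate Higgs doublet. Finite loop corrections to the dimension-six terms are neglected, as in the fits which we use.

\section{Future probes of the neutrino charge radii}
\label{sec:future}

{\bf Neutrino scattering.} By Eq.~(\ref{diag}), heavy new physics can change the $\nu_e$ radius by less than 20\% of its SM value at 90\% CL. An experiment which just reaches that value will therefore test the SM loop itself. A signal well outside the intervals of Tab.~\ref{tab} could not be explained by a dimension-six charge radius alone. It would require light new particles, operators of higher dimension, or the additional interactions in Eq.~(\ref{stab}).

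{\bf Collider experiments.} The largest errors in Eq.~(\ref{diag}) come from Bhabha scattering for $\nu_e$, from the left-handed $Z$ coupling of the muon for $\nu_\mu$, and from $W\to\tau\nu$ for $\nu_\tau$. Better measurements can be inserted directly into the sum rules. A shift of 10~MeV in $m_W$ moves each diagonal radius by at most $2\times10^{-34}\cmq$. For the transition radii, the first term of Eq.~(\ref{triangle}) contributes $7.7\times10^{-31}\sqrt{B}\cmq$, where $B$ is the limit on the $Z$ branching ratio. A $Z$ factory reaching $B=10^{-9}$ would reduce it to $2.4\times10^{-35}\cmq$.

\section{Summary and prospects}
\label{sec:summary}

We have shown that a neutrino charge radius generated by heavy new physics is fixed by other measured quantities. Equation~(\ref{A}) gives it in terms of on-shell $W$ and $Z$ properties, and Eq.~(\ref{B}) in terms of charged-lepton amplitudes and the $W$ mass. Neither relation needs a flavor symmetry or a naturalness argument.

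Under the stated assumptions, existing data determine the $\nu_e$ radius to 10\% and narrow the intervals for $\nu_\mu$ and $\nu_\tau$ by factors of 2 and 14. They lower the limits on the three transition radii by factors of about 50 to 200. The limits on magnetic moments and millicharges are not affected. Direct searches remain the only way to observe the SM radii, and they keep their sensitivity to light new particles, which the sum rules do not cover.

\begin{thebibliography}{99}
\small
\bibitem{BL} J.~Bernstein and T.~D.~Lee, Phys. Rev. Lett. {\bf 11}, 512 (1963).
\bibitem{BPV} J.~Bernab\'eu, L.~G.~Cabral-Rosetti, J.~Papavassiliou and J.~Vidal, Phys. Rev. D {\bf 62}, 113012 (2000); J.~Bernab\'eu, J.~Papavassiliou and J.~Vidal, Phys. Rev. Lett. {\bf 89}, 101802 (2002).
\bibitem{FS} K.~Fujikawa and R.~Shrock, arXiv:hep-ph/0309329.
\bibitem{review15} C.~Giunti, K.~A.~Kouzakov, Y.-F.~Li, A.~V.~Lokhov, A.~I.~Studenikin and S.~Zhou, Annalen Phys. {\bf 528}, 198 (2016), arXiv:1506.05387.
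\bibitem{Cadeddu} M.~Cadeddu et al., Phys. Rev. D {\bf 98}, 113010 (2018), arXiv:1810.05606.
\bibitem{Khan} A.~N.~Khan and W.~Rodejohann, Phys. Rev. D {\bf 100}, 113003 (2019), arXiv:1907.12444.
\bibitem{global} M.~Atzori Corona, M.~Cadeddu, N.~Cargioli, F.~Dordei, C.~Giunti and C.~A.~Ternes, arXiv:2504.05272.
\bibitem{review24} C.~Giunti, K.~Kouzakov, Y.-F.~Li and A.~Studenikin, arXiv:2411.03122.
\bibitem{Ge26} M.~Atzori Corona et al., arXiv:2605.07975.
\bibitem{CONUS} N.~Ackermann et al., arXiv:2605.22815.
\bibitem{DeRomeri} V.~De Romeri, D.~K.~Papoulias, F.~Pompa and C.~A.~Ternes, arXiv:2610.38734.
\bibitem{BR} Z.~Berezhiani and A.~Rossi, Phys. Lett. B {\bf 535}, 207 (2002).
\bibitem{Gavela} M.~B.~Gavela, D.~Hernandez, T.~Ota and W.~Winter, Phys. Rev. D {\bf 79}, 013007 (2009).
\bibitem{Coloma} P.~Coloma et al., arXiv:2411.00090.
\bibitem{Masso} E.~Mass\'o, arXiv:hep-ph/0205335.
\bibitem{Bell} N.~F.~Bell, V.~Cirigliano, M.~J.~Ramsey-Musolf, P.~Vogel and M.~B.~Wise, Phys. Rev. Lett. {\bf 95}, 151802 (2005).
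\bibitem{JMS} E.~E.~Jenkins, A.~V.~Manohar and P.~Stoffer, JHEP {\bf 03}, 016 (2018), arXiv:1709.04486.
\bibitem{Karmakar} S.~Karmakar, A.~Dighe and R.~S.~Gupta, arXiv:2404.10061.
\bibitem{Novales} H.~Novales-S\'anchez, A.~Rosado, V.~Santiago-Ol\'an and J.~J.~Toscano, Phys. Rev. D {\bf 78}, 073014 (2008), arXiv:0805.4177.
\bibitem{EFS} A.~Efrati, A.~Falkowski and Y.~Soreq, JHEP {\bf 07}, 018 (2015), arXiv:1503.07872.
\bibitem{FM} A.~Falkowski and K.~Mimouni, JHEP {\bf 02}, 086 (2016), arXiv:1511.07434.
\bibitem{BFG} V.~Bres\'o-Pla, A.~Falkowski and M.~Gonz\'alez-Alonso, JHEP {\bf 08}, 021 (2021), arXiv:2103.12074.
\bibitem{Warsaw} B.~Grzadkowski, M.~Iskrzy\'nski, M.~Misiak and J.~Rosiek, JHEP {\bf 10}, 085 (2010).
\bibitem{PT} M.~E.~Peskin and T.~Takeuchi, Phys. Rev. D {\bf 46}, 381 (1992).
\bibitem{DLV} S.~Davidson, S.~Lacroix and P.~Verdier, JHEP {\bf 09}, 092 (2012), arXiv:1207.4894.
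\bibitem{CMS} CMS Collaboration, arXiv:2508.07512.
\bibitem{ATLAS} ATLAS Collaboration, Phys. Rev. Lett. {\bf 127}, 271801 (2021), arXiv:2105.12491.
\bibitem{KO} Y.~Kuno and Y.~Okada, Rev. Mod. Phys. {\bf 73}, 151 (2001).
\bibitem{SINDRUM} U.~Bellgardt et al. (SINDRUM), Nucl. Phys. B {\bf 299}, 1 (1988).
\bibitem{Belle} K.~Hayasaka et al. (Belle), Phys. Lett. B {\bf 687}, 139 (2010).
\end{thebibliography}

\end{document}
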